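\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Sym}{{\rm Sym}^+}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\dsr}{d_{\mathcal{SR}}}
\newcommand{\Stop}{\mathcal S_{\rm top}}
\newcommand{\Smid}{\mathcal S_{\rm mid}}
\newcommand{\Sbot}{\mathcal S_{\rm bot}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}

\title{Minimal smooth scaling-rotation curves and nearest eigenvectors:\\
a short proof of the classification in dimension three}
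\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groisser, Jung and Schwartzman (2017) computed the scaling-rotation distance between $3\times3$ symmetric positive-definite matrices $X$ and $Y$, and classified the minimal smooth scaling-rotation (MSSR) curves from $X$ to $Y$ when $X$ has exactly two distinct eigenvalues. We give a short, self-contained proof of these results. If $u$ is the symmetry axis of $X$, a scaling-rotation curve carries $u$ to a unit eigenvector $v$ of $Y$. The eigenvalue of $v$ fixes the cost of scaling, the angle between $u$ and $v$ is the least cost of rotation, and the initial velocity of the resulting curve determines $v$. Hence MSSR curves correspond bijectively to the cheapest unit eigenvectors of $Y$. The argument needs no description of the fibers, no double cosets and no case-by-case comparison of curves. It applies in every dimension when $X$ is a rank-one perturbation of a scalar matrix.
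\end{abstract}

\section{Introduction}

A symmetric positive-definite (SPD) matrix can be pictured as an ellipsoid, and one ellipsoid can be deformed into another by turning its axes and changing their lengths. The scaling-rotation framework asks for the cheapest such deformations. For $3\times3$ matrices with a repeated eigenvalue they were found by Groisser, Jung and Schwartzman \cite{GJS}. We show that their answer can be obtained by following the motion of a single vector.

\subsection{Background}

\paragraph{Geometries for SPD matrices.}
SPD matrices occur as data in diffusion-tensor imaging, among other fields. Two common geometries on the set $\Sym(p)$ of $p\times p$ SPD matrices are the affine-invariant \cite{PFA} and log-Euclidean \cite{AFPA} ones; see \cite{FF} for a survey. Scaling-rotation curves, which treat eigenvalues and eigenvectors separately, are due to Schwartzman \cite{S}. The associated distance and minimal curves were defined by Jung, Schwartzman and Groisser \cite{JSG}, and the associated means are studied in \cite{JRGS}.

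\paragraph{The earlier proof.}
The main results of \cite{GJS} are its Theorem 5.4 (distances in $\Sym(3)$) and Theorem 6.3 (minimal curves). Their proof starts from a description of all eigen-decompositions of a matrix. It reduces the minimization to double cosets of a signed-permutation group, lifts these to a group of 48 quaternions, and optimizes for each representative. It then compares the resulting curves class by class, using a general criterion for two minimal curves to coincide. The reduction and the criterion \cite[Propositions 3.6 and 3.7]{GJS} are proved in a companion paper \cite{GJS2}. We know of no other proof; the later paper \cite{JRGS} refers to \cite{GJS} for the distance formulas.

\paragraph{Ideas taken from elsewhere.}
The shortest rotation carrying one vector to another is classical, and is the simplest case of the direct rotation of Davis and Kahan \cite{DK}. The quaternion computation in Section~\ref{sec:mssr3} is the swing--twist decomposition of kinematics; see \cite{Do} and its references. The splitting of the velocity of a scaling-rotation curve into a commutator and a scaling term is used in \cite{GJS2} to show that nonconstant curves are immersions. Here we use it to tell curves apart. What we need from these sources is proved below.

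\subsection{The scaling-rotation framework}

Let $p\geq2$, let $\|\cdot\|$ be the Frobenius norm, and let $\so(p)$ be the space of antisymmetric matrices. Put $M=SO(p)\times{\rm Diag}^+(p)$, where the second factor is the group of positive diagonal matrices. Define $F:M\to\Sym(p)$ by $F(U,D)=UDU^T$, and write $\E_X=F^{-1}(X)$.

Fix $k>0$. As in \cite{JSG,GJS}, give $M$ the bi-invariant metric in which $(A,L)\in T_{(I,I)}M$ has squared norm $\frac k2\|A\|^2+\|L\|^2$. The geodesics $[0,1]\to M$ and their lengths are
\begin{equation}\label{geod}
\gamma(t)=(e^{tA}U,\;D^{1-t}\Lambda^t),\qquad
{\rm length}(\gamma)^2=\tfrac k2\|A\|^2+\|\log\Lambda-\log D\|^2,
\end{equation}
where $(U,D)\in M$, $\Lambda\in{\rm Diag}^+(p)$, and $A\in\so(p)$. We call $A$ the \emph{angular velocity} of $\gamma$.

\begin{defn}[\cite{JSG,GJS}]
The \emph{scaling-rotation distance} $\dsr(X,Y)$ is the distance between $\E_X$ and $\E_Y$ in $M$. Since $M$ is complete, this is the infimum of the lengths of geodesics from $\E_X$ to $\E_Y$. A geodesic $\gamma$ attaining the infimum is \emph{minimal}, its endpoints form a \emph{minimal pair}, and $F\circ\gamma$ is an \emph{MSSR curve}. We write $\M(X,Y)$ for the set of these curves, with the topology of uniform convergence.
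\end{defn}

\subsection{Overview of main results}

The whole argument is in Sections~\ref{sec:frame} and~\ref{sec:main}. Two elementary propositions lead to Theorem~\ref{main}, which gives $\dsr(X,Y)$, all minimal geodesics and $\M(X,Y)$ whenever $X$ has eigenvalue multiplicities $(1,p-1)$. Both $p$ and $Y$ are arbitrary.

Sections~\ref{sec:dsr3} and~\ref{sec:mssr3} put $p=3$ and rewrite that theorem as Theorems 5.4 and 6.3 of \cite{GJS}. Quaternions appear there only because those statements are phrased in terms of them. Section~\ref{sec:unique} shows that every case of the classification occurs, and gives a sharp bound on the number of MSSR curves in dimension $p$.

\section{Scaling-rotation curves in terms of angular velocity}\label{sec:frame}

\subsection{Smooth scaling-rotation curves}

Fix $X,Y\in\Sym(p)$. For $A\in\so(p)$ put $Y_A=e^{-A}Ye^A$, and call $A$ \emph{admissible} if $Y_A$ commutes with $X$.

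\begin{prop}\label{adm}
The angular velocities of geodesics from $\E_X$ to $\E_Y$ are exactly the admissible matrices. The length and the projection of such a geodesic depend only on its angular velocity $A$:
\begin{align}
{\rm length}(\gamma)^2&=\tfrac k2\|A\|^2+\|\log Y_A-\log X\|^2,\label{len}\\
F(\gamma(t))&=e^{tA}\,X^{1-t}\,Y_A^{\,t}\,e^{-tA}.\label{curve}
\end{align}
\end{prop}

\begin{proof}
The geodesic \eqref{geod} runs from $\E_X$ to $\E_Y$ if and only if $UDU^T=X$ and $U\Lambda U^T=Y_A$. Such $U,D,\Lambda$ exist if and only if the symmetric matrices $X$ and $Y_A$ commute. Substituting the two equations in \eqref{geod} gives \eqref{len} and \eqref{curve}.
\end{proof}

\subsection{The shortest rotation between two vectors}

Fix a unit vector $u$. A unit vector $v\neq-u$ can be written as $v=(\cos\theta)u+(\sin\theta)n$, where $\theta=\angle(u,v)\in[0,\pi)$ and $n$ is a unit vector orthogonal to $u$. Put
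\begin{equation}\label{Av}
A_v=\theta\,(nu^T-un^T)=\frac{\theta}{\sin\theta}\,(vu^T-uv^T),
\end{equation}
so that $A_u=0$ and $A_v$ is continuous in $v$. The rotation $e^{A_v}$ turns the plane of $u$ and $n$ through the angle $\theta$, carrying $u$ to $v$, and fixes the orthogonal complement. Note that the vector $A_vu=\theta n$ determines $v$.

\begin{prop}\label{short}
If $A\in\so(p)$ and $e^Au=v$, then $\frac12\|A\|^2\geq\angle(u,v)^2$. For $v\neq-u$, equality holds if and only if $A=A_v$.
\end{prop}

\begin{proof}
Let $\theta=\angle(u,v)$ and $b=Au$, so $b\perp u$. The path $e^{tA}u$ joins $u$ to $v$ on the unit sphere with constant speed $|b|$, so $|b|\geq\theta$. In an orthonormal basis beginning with $u$, the first column of $A$ is $b$ and the first row is $-b^T$. Hence $\frac12\|A\|^2\geq|b|^2$, with equality only for $A=bu^T-ub^T$.

If both inequalities are equalities, then $A=\theta(nu^T-un^T)$ for some unit $n\perp u$, and $v=e^Au=(\cos\theta)u+(\sin\theta)n$. For $v\neq-u$ this says that $A=A_v$. Conversely, $\frac12\|A_v\|^2=\theta^2$.
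\end{proof}

\section{Scaling-rotation distance and MSSR curves from a matrix with an axis of symmetry}\label{sec:main}

In this section $Y\in\Sym(p)$ is arbitrary and
\begin{equation}\label{X}
X=d_2I+(d_1-d_2)uu^T,\qquad |u|=1,\qquad a:=\log(d_1/d_2)\neq0 .
\end{equation}
A symmetric matrix commutes with $X$ if and only if it has $u$ as an eigenvector. Applying this to $Y_A$ gives
\begin{equation}\label{key}
A\text{ is admissible}\iff e^Au\text{ is an eigenvector of }Y.
\end{equation}
In particular, each unit eigenvector $v\neq-u$ of $Y$ gives a curve from $X$ to $Y$, namely \eqref{curve} with $A=A_v$. We call it $\chi_v$.

\begin{notation}
For an eigenvalue $\mu$ of $Y$, let $P_\mu$ be the orthogonal projection onto its eigenspace. A unit vector $v$ in this eigenspace has $u\cdot v=P_\mu u\cdot v\leq|P_\mu u|$. So the least angle between $u$ and such a $v$ is $\theta(\mu)=\cos^{-1}|P_\mu u|\in[0,\frac\pi2]$, and it is attained exactly on
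\[
N(\mu)=\begin{cases}
\{P_\mu u/|P_\mu u|\}&\text{if }P_\mu u\neq0,\\
\text{the unit sphere of the eigenspace}&\text{if }P_\mu u=0.
\end{cases}
\]
Put
\begin{equation}\label{ell}
\sigma(\mu)=\|\log(Y/d_2)\|^2-2a\log(\mu/d_2)+a^2,\qquad
\ell(\mu)=\sqrt{k\,\theta(\mu)^2+\sigma(\mu)}.
\end{equation}
Let $N$ be the union of the sets $N(\mu)$ over the eigenvalues $\mu$ that minimize $\ell$.
\end{notation}

\begin{thm}\label{main}
Let $X$ be as in \eqref{X} and let $Y\in\Sym(p)$.
\begin{itemize}
\item[(i)] $\dsr(X,Y)=\min_\mu\ell(\mu)$.
\item[(ii)] A geodesic from $\E_X$ to $\E_Y$ is minimal if and only if its angular velocity is $A_v$ for some $v\in N$.
\item[(iii)] Distinct unit eigenvectors $v\neq-u$ of $Y$ give distinct curves $\chi_v$. The map $v\mapsto\chi_v$ is a homeomorphism from $N$ onto $\M(X,Y)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\gamma$ be a geodesic from $\E_X$ to $\E_Y$ with angular velocity $A$. By \eqref{key}, $v=e^Au$ is an eigenvector of $Y$. Let $\mu$ be its eigenvalue, so that $Y_Au=\mu u$. Since $\log X=(\log d_2)I+a\,uu^T$,
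\[
\|\log Y_A-\log X\|^2=\|\log(Y_A/d_2)-a\,uu^T\|^2=\sigma(\mu).
\]
By \eqref{len} and Proposition~\ref{short},
\[
{\rm length}(\gamma)^2\;\geq\;k\,\angle(u,v)^2+\sigma(\mu)\;\geq\;\ell(\mu)^2,
\]
with equality throughout if and only if $v\in N(\mu)$ and $A=A_v$. Every such $A_v$ is admissible, so every $\ell(\mu)$ is attained. This proves (i) and (ii), and shows that $\M(X,Y)=\{\chi_v:v\in N\}$.

For (iii), let $v\neq-u$ be a unit eigenvector with eigenvalue $\mu$, and put $A=A_v$. Differentiating \eqref{curve} gives $\chi_v'(0)=AX-XA+X(\log Y_A-\log X)$. Since $Xu=d_1u$ and $Au\perp u$,
\[
\chi_v'(0)\,u=(d_1-d_2)\,A_vu+d_1\log(\mu/d_1)\,u .
\]
The component orthogonal to $u$ determines $A_vu$, and hence $v$. Thus $v\mapsto\chi_v$ is injective. It is continuous and $N$ is compact, so it maps $N$ homeomorphically onto its image.
\end{proof}

\begin{remark}[Ties]\label{ties}
By \eqref{ell}, any two eigenvalues $\mu,\nu$ of $Y$ satisfy
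\begin{equation}\label{compare}
\ell(\mu)^2-\ell(\nu)^2=k\big(\theta(\mu)^2-\theta(\nu)^2\big)-2a\log(\mu/\nu).
\end{equation}
So distinct minimizers of $\ell$ have distinct angles. In particular, at most one of them has $P_\mu u=0$.
\end{remark}

\section{Scaling-rotation distances for $p=3$}\label{sec:dsr3}

Let $\Stop$, $\Smid$, $\Sbot$ be the sets of matrices in $\Sym(3)$ with three, two and one distinct eigenvalues. Choose $(U,D)\in\E_X$ and $(V,\Lambda)\in\E_Y$, with $\Lambda=\diag(\lambda_1,\lambda_2,\lambda_3)$. As in \cite{GJS}, we take $D=\diag(d_1,d_2,d_2)$ if $X\in\Smid$, and $\lambda_2=\lambda_3$ if $Y\in\Smid$. Put $u=Ue_1$ and $v_m=Ve_m$. If $X\in\Smid$, then \eqref{X} holds.

\subsection{The angles in quaternionic coordinates}

Identify $e_1,e_2,e_3$ with the quaternions $\bi,\bj,\bk$, and $\mathbf C$ with the span of $1$ and $\bi$. A unit quaternion $q$ defines the rotation $\phi(q):x\mapsto qx\bar q$. The map $\phi$ is a homomorphism onto $SO(3)$ with kernel $\{\pm1\}$, and it sends $\cos\frac\theta2+(\sin\frac\theta2)n$ to the rotation by $\theta$ about the unit vector $n$. Write $q=z+w\bj$ with $z,w\in\mathbf C$. Using $\bj z=\bar z\bj$ we find $\bar q\,\bi\,q=(|z|^2-|w|^2)\bi+2\bi\bar zw\,\bj$, that is,
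\begin{equation}\label{row}
\phi(q)^{-1}e_1=\big(|z|^2-|w|^2,\;-2\Im(\bar zw),\;2\Re(\bar zw)\big)^T.
\end{equation}
From now on choose $q=z+w\bj$ with $\phi(q)=U^{-1}V$. Then $\phi(q)^{-1}e_1=V^Tu$, so
\begin{equation}\label{dict}
u\cdot v_1=|z|^2-|w|^2,\qquad u\cdot v_2=-2\Im(\bar zw),\qquad u\cdot v_3=2\Re(\bar zw).
\end{equation}
The formulas of \cite{GJS} use the quantities
\[
\varphi=\cos^{-1}\max\{|z|,|w|\},\qquad
\beta=\tfrac12\cos^{-1}|2\Re(\bar zw)|,\qquad
\beta'=\tfrac12\cos^{-1}|2\Im(\bar zw)|.
\]
Since $\cos2\varphi=\big||z|^2-|w|^2\big|$, equation \eqref{dict} says that $2\varphi$, $2\beta'$, $2\beta$ are the angles between $u$ and the lines spanned by $v_1$, $v_2$, $v_3$.

\subsection{Closed-form formulas}

Let $\Lambda_m$ be $\Lambda$ with its first and $m$th diagonal entries exchanged, so $\Lambda_1=\Lambda$. For a rotation $R$, let $\|\log R\|$ be the least norm of an antisymmetric logarithm of $R$.

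\begin{thm}[{\cite[Theorem 5.4]{GJS}}]\label{dist3}
\leavevmode
\begin{itemize}
\item[(i)] If $X,Y\in\Stop$, then, with $Q$ ranging over the 24 signed-permutation matrices of determinant one,
\[
\dsr(X,Y)^2=\min_Q\Big\{\tfrac k2\|\log(U^{-1}VQ^{-1})\|^2+\|\log(D^{-1}Q\Lambda Q^{-1})\|^2\Big\}.
\]
\item[(ii)] If $X\in\Smid$ and $Y\in\Stop$, put $(\alpha_1,\alpha_2,\alpha_3)=(\varphi,\beta',\beta)$. Then $\dsr(X,Y)=\min\{\ell_1,\ell_2,\ell_3\}$, where
\[
\ell_m=\sqrt{4k\alpha_m^2+\|\log(\Lambda_mD^{-1})\|^2},\qquad
\ell_m^2-\ell_n^2=4k(\alpha_m^2-\alpha_n^2)-2\log\frac{d_1}{d_2}\log\frac{\lambda_m}{\lambda_n}.
\]
\item[(iii)] If $X,Y\in\Smid$, the same holds with $(\alpha_1,\alpha_2,\alpha_3)=(\varphi,\frac\pi4-\varphi,\frac\pi4-\varphi)$. In particular $\ell_2=\ell_3$ and
\[
\ell_1^2-\ell_3^2=2k\pi\Big(\varphi-\frac\pi8\Big)-2\log\frac{d_1}{d_2}\log\frac{\lambda_1}{\lambda_2}.
\]
\item[(iv)] If $X\in\Sbot$, then $\dsr(X,Y)=\|\log(D^{-1}\Lambda)\|$ for every $Y$.
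\end{itemize}
\end{thm}

The numbers $\ell_1,\ell_2,\ell_3$ are called $\ell_{\rm id},\ell_{(12)},\ell_{(13)}$ in \cite{GJS}.

\begin{proof}
In (ii) and (iii) we have $\theta(\lambda_m)=2\alpha_m$. For (iii), this is because the eigenspace of $\lambda_2=\lambda_3$ is $v_1^\perp$, which makes the angle $\frac\pi2-2\varphi$ with $u$. Expanding the square gives $\|\log(\Lambda_mD^{-1})\|^2=\sigma(\lambda_m)$. So $\ell_m=\ell(\lambda_m)$, and the claims are Theorem~\ref{main}(i) and \eqref{compare}.

In (i), $U$ diagonalizes every matrix that commutes with $X$. By the proof of Proposition~\ref{adm}, it therefore suffices to consider geodesics starting at $(U,D)$. The fiber $\E_Y$ consists of the points $(VQ^{-1},Q\Lambda Q^{-1})$, since the unit eigenvectors of $Y$ are the $\pm v_m$. Now apply \eqref{geod}.

In (iv), every $A$ is admissible and the last term of \eqref{len} does not depend on $A$. So the minimum is at $A=0$.
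\end{proof}

\section{MSSR curves for $p=3$ in the nontrivial cases}\label{sec:mssr3}

\subsection{The classes of curves and their eigenvectors}

Let $X\in\Smid$ and $Y\in\Stop\cup\Smid$; these are the cases called nontrivial in \cite{GJS}. Theorem~\ref{main} has already determined $\M(X,Y)$, and it remains to match its elements with the names used there.

Put $\zeta_{j,\pm}=(1\pm\bj)/\sqrt2$ and $\zeta_{k,\pm}=(1\pm\bk)/\sqrt2$. Let $\zeta\in\{1,\bj,\zeta_{j,\pm},\zeta_{k,\pm}\}$, so that $\phi(\zeta)$ is a signed-permutation matrix. Let $r,s$ be unit complex numbers, so that $\phi(r),\phi(s)$ are rotations about $e_1$, and take $s=1$ if $Y\in\Stop$. The triple $(\zeta,r,s)$ names the pair
\begin{equation}\label{pair}
\big((U',D),\,(V',\phi(\zeta)\Lambda\phi(\zeta)^{-1})\big)\in\E_X\times\E_Y,\qquad
U'=U\phi(r),\quad V'=V\phi(s\bar\zeta).
\end{equation}
Its first point lies in the circle $[(U,D)]=\{(W,D)\in M:We_1=u\}$, which is the connected component of $(U,D)$ in $\E_X$.

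The first three columns of Table~\ref{classes} define the classes of pairs of \cite[Table 4]{GJS}. We write $\hat x=x/|x|$, and a class whose data involve $\hat x$ is defined only for $x\neq0$. Class ${\rm C}'$ is defined only for $zw=0$. The \emph{curves} of a class are the projections of the shortest geodesics joining its pairs.

\begin{table}[ht]
\centering
\caption{The classes and their eigenvectors. Here $d=\dsr(X,Y)$, $P$ is the orthogonal projection onto $v_1^\perp$, and a free $r$ or $s$ ranges over the unit circle. For $(z,w)=(1,0)$ the data of ${\rm C}'$ are $(r,\pm r)$. The number $\xi$ is used in the proof of Theorem~\ref{all}.}\label{classes}
\medskip
\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{cccccl}
Class&$\zeta$&$(r,s)$&$\xi$&$v$&Minimal if and only if\\ \hline
\multicolumn{6}{l}{For $Y\in\Stop$:}\\
${\rm A}_1$&$1$&$(\pm\hat z,1)$&$z$&$v_1$&$\ell_1=d$, $|z|\geq|w|$\\
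${\rm A}_2$&$\bj$&$(\pm\hat w,1)$&$w$&$-v_1$&$\ell_1=d$, $|z|\leq|w|$\\
${\rm B}_1$&$\zeta_{j,+}$&$(\pm\widehat{z+w},1)$&$(z+w)/\sqrt2$&$v_3$&$\ell_3=d$, $\Re(\bar zw)\geq0$\\
${\rm B}_2$&$\zeta_{j,-}$&$(\pm\widehat{z-w},1)$&$(z-w)/\sqrt2$&$-v_3$&$\ell_3=d$, $\Re(\bar zw)\leq0$\\
${\rm C}_1$&$\zeta_{k,+}$&$(\pm\widehat{z-\bi w},1)$&$(z-\bi w)/\sqrt2$&$-v_2$&$\ell_2=d$, $\Im(\bar zw)\geq0$\\
${\rm C}_2$&$\zeta_{k,-}$&$(\pm\widehat{z+\bi w},1)$&$(z+\bi w)/\sqrt2$&$v_2$&$\ell_2=d$, $\Im(\bar zw)\leq0$\\ \hline
\multicolumn{6}{l}{For $Y\in\Smid$:}\\
${\rm A}_1'$&$1$&$(r,\pm r/\hat z)$&$zs$&$v_1$&$\ell_1=d$, $|z|\geq|w|$\\
${\rm A}_2'$&$\bj$&$(r,\pm\bar r\hat w)$&$w\bar s$&$-v_1$&$\ell_1=d$, $|z|\leq|w|$\\
${\rm B}'$&$\zeta_{j,+}$&$(\pm(\hat w\hat z)^{1/2},\pm(\hat w/\hat z)^{1/2})$&$(zs+w\bar s)/\sqrt2$&$Pu/|Pu|$&$\ell_3=d$, $zw\neq0$\\
${\rm C}'$&$\zeta_{j,+}$&$(\pm(zs+w\bar s),s)$&$(zs+w\bar s)/\sqrt2$&all unit $v\perp u$&$\ell_3=d$, $zw=0$\\ \hline
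\end{tabular}
\end{table}

Let $h$ be the rotation by $\pi/2$ about $e_1$. A \emph{quarter turn} of a pair applies $(W,\Delta)\mapsto(Wh,h^{-1}\Delta h)$ to both of its points. This only relabels eigenvectors. It preserves $[(U,D)]$ and does not change the angular velocity, length or projection of a connecting geodesic.

\begin{thm}[{\cite[Theorem 6.3]{GJS}}]\label{all}
Let $X\in\Smid$ and $Y\in\Stop\cup\Smid$.
\begin{itemize}
\item[(i)] The curves of a defined class are the $\chi_v$ with $v$ as in Table~\ref{classes}. Each class other than ${\rm C}'$ has one curve, which depends only on the components of $\E_X$ and $\E_Y$ containing $(U,D)$ and $(V,\Lambda)$. The curves of ${\rm C}'$ form a circle that depends only on $X$ and $Y$.
\item[(ii)] The pairs of a class are minimal exactly under the conditions in the last column. Conversely, every minimal pair with first point in $[(U,D)]$ is one of these pairs, up to quarter turns. The set $\M(X,Y)$ is the disjoint union of the sets of curves of the classes that satisfy the conditions.
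\item[(iii)] If $Y\in\Stop$, let $T=\{m:\ell_m=\dsr(X,Y)\}$. At most one $m\in T$ has $u\cdot v_m=0$. The number of MSSR curves is $|T|+1$ if there is such an $m$, and $|T|$ otherwise. Thus it is $1$, $2$, $3$ or $4$.
\item[(iv)] If $Y\in\Smid$, the number of MSSR curves is as follows.
\[
\begin{array}{c|ccc}
&0\neq|z|\neq|w|\neq0&|z|=|w|&zw=0\\ \hline
\ell_1<\ell_3&1&2&1\\
\ell_1>\ell_3&1&1&\infty\\
\ell_1=\ell_3&2&3&\infty
\end{array}
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) For the pair \eqref{pair}, put $v=V'e_1$ and write $qs\bar\zeta=\xi+\eta\bj$ with $\xi,\eta\in\mathbf C$. If $\zeta=x+y\bj$, then $\xi=\bar xzs+\bar yw\bar s$, which gives the fourth column of the table. Applying \eqref{row} to $U^{-1}V'=\phi(\xi+\eta\bj)$ gives
\begin{equation}\label{uv}
u\cdot v=2|\xi|^2-1.
\end{equation}

In every defined class, $\xi\neq0$ and $r=\pm\hat\xi$. This is immediate except for ${\rm B}'$. There $\hat w\bar s=\hat zs$, so $\xi=\hat zs(|z|+|w|)/\sqrt2$ and $\hat\xi^2=\hat w\hat z=r^2$. Consequently
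\[
(U')^{-1}V'=\phi(\bar r\xi+\bar r\eta\bj)=\phi(|\xi|\pm\bar r\eta\bj).
\]
The last quaternion has positive real part and no $\bi$-component, so it gives a rotation by less than $\pi$ about an axis orthogonal to $e_1$. Conjugating by $U'$, we see that $V'(U')^{-1}$ is a rotation by less than $\pi$ about an axis orthogonal to $u$. It carries $u$ to $v$, so it equals $e^{A_v}$. By Proposition~\ref{short}, the unique shortest geodesic joining the pair has angular velocity $A_v$, and its projection is $\chi_v$.

We next identify $v=V\phi(s)\phi(\zeta)^{-1}e_1$. By \eqref{row}, $\phi(\zeta)^{-1}e_1$ equals $e_1,-e_1,\pm e_3,\mp e_2$ for $\zeta=1,\bj,\zeta_{j,\pm},\zeta_{k,\pm}$ respectively. This settles the first eight rows. In the last two rows $v=V\phi(s)e_3\in v_1^\perp$, and $|Pu|=2|z||w|$ by \eqref{dict}. For ${\rm B}'$, \eqref{uv} gives $u\cdot v=2|z||w|$, so $v=Pu/|Pu|$. For ${\rm C}'$, $s$ is free, so $v$ runs over the unit circle of $v_1^\perp=u^\perp$. By the proof of Theorem~\ref{main}(iii), $v\mapsto\chi_v$ embeds this circle.

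The vector $u$ and the entries of the fifth column depend only on the two components. Changing components can change $u$ only by a sign, and \eqref{Av} is unchanged under $(u,v)\mapsto(-u,-v)$. So the family ${\rm C}'$ depends only on $X$ and $Y$.

(ii) By Theorem~\ref{main}(ii), a listed pair is minimal if and only if $v\in N$. By \eqref{dict}, this is the condition in the last column. Every $v\in N$ appears in the fifth column, and its class is defined, because $u\cdot v\geq0$ forces $\xi\neq0$ in \eqref{uv}. Different defined classes have different vectors $v$, so Theorem~\ref{main}(iii) gives the assertion about $\M(X,Y)$.

Now take a minimal pair with first point in $[(U,D)]$. By Theorem~\ref{main}(ii) it has the form $((e^{-A_v}W,D),(W,W^TYW))$, where $v=We_1\in N$ and the columns of $W\in SO(3)$ are eigenvectors of $Y$. If $Y\in\Smid$ and $v=\pm v_1$, the matrices $V'$ of the corresponding class run over all rotations with first column $v$, so the pair is listed. Otherwise $Y$ has two distinct eigenvalues on $v^\perp$. Then $W$ is one of $V',V'h,V'h^2,V'h^3$, where $V'$ comes from a listed pair with the same $v$.

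(iii) The set $N(\lambda_m)$ has one point if $u\cdot v_m\neq0$, and two otherwise. Apply Theorem~\ref{main}(iii) and Remark~\ref{ties}.

(iv) The set $N(\lambda_1)$ has one point if $|z|\neq|w|$, and two otherwise. The set $N(\lambda_3)$ is a point if $zw\neq0$, and a circle otherwise. Apply Theorem~\ref{main}(iii).
\end{proof}

\begin{remark}[Comparison with the original statement]
The 19 rows of \cite[Table 5]{GJS} are the choices in (iii) of a nonempty set $T$ and of at most one $m\in T$ with $u\cdot v_m=0$. The seven rows of \cite[Table 6]{GJS} are the cases in (iv), with repeated entries in a row merged. In each case the last column of Table~\ref{classes} names the curves.

The words ``up to quarter turns'' do not appear in \cite[Theorem 6.3(ii)]{GJS}, but they are implicit in the choice of coset representatives there. They are needed: for $Y\in\Stop$ each class lists one pair, and its three other quarter turns have the same length. We have also corrected a misprint in the arXiv version of \cite[Table 4]{GJS}, which has $r\hat w$ in place of $\bar r\hat w$ in row ${\rm A}_2'$. The proof in that paper has the correct condition $rs=\pm\hat w$.
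\end{remark}

\subsection{Algorithm for computing the curves}

Theorem~\ref{main} can be applied without the table, for any $p$ and any $X$ of the form \eqref{X}.
\begin{description}
\item[Step 1.] For each eigenvalue $\mu$ of $Y$, compute $P_\mu u$ and $\theta(\mu)$.
\item[Step 2.] Keep those $\mu$ that minimize $k\,\theta(\mu)^2-2a\log\mu$. For each of them, $\dsr(X,Y)=\ell(\mu)$.
\item[Step 3.] For each such $\mu$ and each $v\in N(\mu)$, insert $A_v$ from \eqref{Av} in \eqref{curve}.
\end{description}
This produces each MSSR curve exactly once.

\section{Unique and non-unique cases}\label{sec:unique}

We finish by showing that the classification has no empty cases. Fix $k$, and fix $X$ as in \eqref{X}.

\begin{prop}\label{realize}
Let $\mathbf R^p=E_1\oplus\dots\oplus E_n$ be an orthogonal decomposition into nonzero subspaces that make distinct angles $\theta_1,\dots,\theta_n$ with $u$. Let $T\subset\{1,\dots,n\}$ be nonempty. Then some $Y\in\Sym(p)$ has exactly these eigenspaces, with eigenvalues $\mu_1,\dots,\mu_n$ such that $\mu_m$ minimizes $\ell$ if and only if $m\in T$.
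\end{prop}

\begin{proof}
Define $\mu_m$ by $2a\log\mu_m=k\theta_m^2-\epsilon_m$, where $\epsilon_m=0$ for $m\in T$ and $\epsilon_m=\epsilon>0$ otherwise. For small $\epsilon$ the $\mu_m$ are distinct. By \eqref{ell}, $\ell(\mu_m)^2-\epsilon_m$ does not depend on $m$.
\end{proof}

Take the $E_m$ to be the coordinate lines of an orthonormal basis. The coordinates of $u$ in such a basis can be any unit vector. We may thus give them distinct absolute values, with a prescribed one equal to zero if we wish. For $p=3$ this realizes every case of Theorem~\ref{all}(iii). For general $p$, together with Theorem~\ref{main} and Remark~\ref{ties}, it shows that the possible numbers of MSSR curves from $X$ to a matrix with distinct eigenvalues are exactly $1,2,\dots,p+1$.

For Theorem~\ref{all}(iv), take $E_1$ to be a line at angle $\frac\pi3$, $\frac\pi2$ or $0$ from $u$, and $E_2=E_1^\perp$. These give the three columns, and the three choices of $T$ give the three rows.

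\begin{example}
Let $k=1$ and $X=\diag(e,1,1)$, so $u=e_1$ and $a=1$. Let $Y$ have eigenvectors
\[
v_1=\tfrac12(\sqrt3,1,0)^T,\qquad v_2=\tfrac12(1,-\sqrt3,0)^T,\qquad v_3=(0,0,-1)^T,
\]
with $\log\lambda_m=m^2\pi^2/72$. Then $\theta(\lambda_m)=m\pi/6$, so $\theta(\lambda_m)^2-2\log\lambda_m=0$ for each $m$. There are exactly four MSSR curves, namely $\chi_{v_1}$, $\chi_{v_2}$, $\chi_{v_3}$ and $\chi_{-v_3}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFPA} V. Arsigny, P. Fillard, X. Pennec and N. Ayache (2007). Geometric means in a novel vector space structure on symmetric positive-definite matrices. \emph{SIAM J. Matrix Anal. Appl.} \textbf{29}, 328--347.

\bibitem{DK} C. Davis and W. M. Kahan (1970). The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} \textbf{7}, 1--46.

\bibitem{Do} P. Dobrowolski (2015). Swing-twist decomposition in Clifford algebra. arXiv:1506.05481.

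\bibitem{FF} A. Feragen and A. Fuster (2017). Geometries and interpolations for symmetric positive definite matrices. In \emph{Modeling, Analysis, and Visualization of Anisotropy}. Springer.

\bibitem{GJS} D. Groisser, S. Jung and A. Schwartzman (2017). Geometric foundations for scaling-rotation statistics on symmetric positive definite matrices: minimal smooth scaling-rotation curves in low dimensions. \emph{Electron. J. Stat.} \textbf{11}, 1092--1159. arXiv:1602.01187. (Numbering follows the arXiv version.)

\bibitem{GJS2} D. Groisser, S. Jung and A. Schwartzman (2017). Uniqueness questions in a scaling-rotation geometry on the space of symmetric positive-definite matrices. arXiv:1702.03237.

\bibitem{JRGS} S. Jung, B. Rooks, D. Groisser and A. Schwartzman (2023). Averaging symmetric positive-definite matrices on the space of eigen-decompositions. arXiv:2306.12025.

\bibitem{JSG} S. Jung, A. Schwartzman and D. Groisser (2015). Scaling-rotation distance and interpolation of symmetric positive-definite matrices. \emph{SIAM J. Matrix Anal. Appl.} \textbf{36}, 1180--1201.

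\bibitem{PFA} X. Pennec, P. Fillard and N. Ayache (2006). A Riemannian framework for tensor computing. \emph{Int. J. Comput. Vis.} \textbf{66}, 41--66.

\bibitem{S} A. Schwartzman (2006). \emph{Random ellipsoids and false discovery rates: statistics for diffusion tensor imaging data}. Ph.D. thesis, Stanford University.

\end{thebibliography}

\end{document}
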